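\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=black,linkcolor=black]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}{Claim}[thm]
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{q}{Question}

\renewcommand{\restriction}{\mathbin\upharpoonright}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\ult}{Ult}
\newcommand\s{\subseteq}
\newcommand\zf{\textsf{\textup{ZF}}}
\newcommand\zfc{\textsf{\textup{ZFC}}}
\newcommand\gch{\textsf{\textup{GCH}}}

\begin{document}
\title{Woodin's question up to a countable error}
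\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A regular cardinal $\kappa$ is indecomposably compact if every $\kappa$-complete filter extends to an indecomposable ultrafilter, which may be countably incomplete.
If $\gch$ holds below such a cardinal, then it can first fail only at a singular cardinal of countable cofinality.
If the universe is close to an inner model of $\gch$, then only countably many singular strong limit cardinals above $\kappa$ violate $\gch$.

Both results are sharp. By intersecting the models of an iterated ultrapower, we obtain sets of exceptions of every countable order type.
\end{abstract}
\subjclass[2020]{03E05, 03E35, 03E55}
\keywords{Indecomposable ultrafilter, strong compactness, singular cardinal hypothesis, covering, intersection model}
\maketitle

\section{Introduction}
\subsection{Countable errors}
An ultrafilter is $\kappa$-complete iff every function into a cardinal below $\kappa$ is constant on a large set.
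It is \emph{$[\omega_1,\kappa)$-indecomposable} iff every such function takes only countably many values on a large set.
How much is lost by tolerating this countable error?
Silver \cite{Sil74} asked whether an inaccessible $\kappa$ carrying a uniform ultrafilter of the second kind must be measurable, and Ketonen \cite{Ket80} asked the same for weakly compact $\kappa$.
The answers are negative, by Sheard \cite{She83} and by Rinot, You and Yuan \cite{RYY}, respectively.
Here we introduce the same error into strong compactness.

\begin{defn}
A regular cardinal $\kappa>\omega_1$ is \emph{indecomposably compact} iff every $\kappa$-complete filter, over any set, extends to an $[\omega_1,\kappa)$-indecomposable ultrafilter.
\end{defn}

Indecomposable ultrafilters suffice for many applications of compactness, for instance to chromatic numbers (see \cite{BDM86,JOR}).
Our concern is their effect on cardinal arithmetic.
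For a strongly compact $\kappa$, this effect is described by two theorems.
Solovay \cite{Sol74} proved that $2^\mu=\mu^+$ for every singular strong limit $\mu>\kappa$.
Recently, You \cite{You26} answered an old question of Woodin by proving that if $\gch$ holds below $\kappa$, then it holds everywhere.
Both theorems extend to $\omega_1$-strongly compact cardinals \cite{BM14,You26}, whose ultrafilters are still countably complete.
This suggests two questions.

\begin{q}\label{q1}
Suppose that $\gch$ holds below an indecomposably compact cardinal. Must it hold everywhere?
\end{q}

\begin{q}\label{q2}
How many exceptions can Solovay's theorem have above an indecomposably compact cardinal?
\end{q}

Our first result is that no completeness is needed at regular cardinals.

\begin{mainthm}\label{thma}
\begin{enumerate}
\item $\gch$ cannot fail first at a regular cardinal $\lambda$ that carries a uniform ultrafilter which, for some infinite $\mu<\lambda$, is not $(\omega,\mu)$-regular.
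\item If $\gch$ holds below an indecomposably compact cardinal, then $2^\lambda\le(2^{<\lambda})^+$ for every regular $\lambda$.
In particular, $\gch$ can first fail only at a singular cardinal of countable cofinality.
\end{enumerate}
\end{mainthm}

Clause~(1) is in the line of Scott's theorem on measurable cardinals and of the work of Benda and Ketonen \cite{BK74}.
It also applies to successors of singular cardinals, such as $\aleph_{\omega+1}$.

For Question~\ref{q2} we need a definition.
Let $\lambda$ be a singular cardinal of cofinality $\omega_1$.
An inner model $W$ of $\zfc$ is \emph{close to $V$ at $\lambda$} iff $(\lambda^+)^W=\lambda^+$ and every subset of $(E^{\lambda^+}_{\omega_1})^W$ that is stationary in $W$ is stationary in $V$.\footnote{Here $\omega_1$ is computed in $V$. The condition holds, for instance, if $V$ is a $\lambda^+$-c.c.\ extension of $W$.}
It is \emph{close to $V$} iff this holds for every such $\lambda$.

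\begin{mainthm}\label{thmb}
Suppose that $\kappa$ is indecomposably compact and that some inner model of $\gch$ is close to $V$.
Then only countably many singular strong limit cardinals $\mu>\kappa$ satisfy $2^\mu>\mu^+$.
If in addition $\gch$ holds below $\kappa$, then it holds at all sufficiently large cardinals.
\end{mainthm}

The exceptions allowed by these two theorems do occur. In particular, the answer to Question~\ref{q1} is negative.

\begin{mainthm}\label{thmc}
Assume $\gch$. Suppose that $\kappa$ is supercompact, $0<\alpha<\omega_1$, and there is an increasing $\alpha$-sequence of cardinals $\mu>\kappa$ that are $(\mu+2)$-strong.
Then some forcing extension has an inner model of $\zfc$ in which:
\begin{enumerate}
\item $\kappa$ is measurable and indecomposably compact, and $\gch$ holds below $\kappa$;
\item there is an increasing $\alpha$-sequence of singular strong limit cardinals $\mu>\kappa$ with $2^\mu>\mu^+$;
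\item some inner model of $\gch$ is close to the universe.
\end{enumerate}
\end{mainthm}

We fall short of a full answer to Question~\ref{q2}, because we were unable to remove the inner model from Theorem~\ref{thmb}.
We also do not know whether the first exception $\mu$ in Theorem~\ref{thmc} can satisfy $2^\mu>\mu^{++}$.

\subsection{Our method}
The counting argument behind Theorem~\ref{thma} is due to You \cite{You26}.
It starts from a cover of $j[\lambda]$ of least size, whose existence is not automatic in an ill-founded ultrapower.
We replace it by Kanamori's least functions \cite{Kan76} and by a covering argument of Ketonen \cite{Ket72}.

Theorem~\ref{thmb} rests on a covering lemma that is modeled on Viale's arguments with covering matrices \cite{Via08}.
The influence of an indecomposable ultrafilter over $\lambda^+$ on the arithmetic of $\lambda$ itself was studied by Usuba \cite{Usu}.
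We use such an ultrafilter, for $\lambda$ of cofinality $\omega_1$, to control the cardinals of countable cofinality below $\lambda$.

Theorem~\ref{thmc} uses limit ultrafilters in an intersection model, as in \cite[\S3]{RYY}.
Our decreasing sequence comes from an iterated ultrapower, following Bukovsk\'y \cite{Buk77} and Dehornoy \cite{Deh78}.
For a single extender, the model is a variant of the description of the Gitik--Magidor model \cite{GM92} found in work of Merimovich \cite{Mer07}, of Ben-Neria, Hayut and Unger \cite{BHU24}, and of Hayut \cite{Hay23}.
We interleave countably many extenders and verify all the properties of the intersection directly, without introducing a Prikry-type forcing.

\subsection{Organization of this paper}
Section~\ref{sec2} fixes notation, and Section~\ref{sec3} recalls Kanamori's lemma.
Theorems \ref{thma}, \ref{thmb} and \ref{thmc} are proved in Sections \ref{sec4}, \ref{sec5} and \ref{sec6}, respectively.

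\section{Preliminaries}\label{sec2}
Let $U$ be an ultrafilter over a set $I$, and let $j:V\rightarrow M$ be its ultrapower map.
The model $M$ may be ill-founded.
We identify an element of $M$ with the collection of its $M$-members.

\begin{defn}
Let $\mu$ be an infinite cardinal.
\begin{itemize}
\item $U$ is \emph{$\mu$-indecomposable} iff for every $f:I\rightarrow\mu$ there is an $X\in U$ with $|f[X]|<\mu$.
\item $U$ is \emph{$(\omega,\mu)$-regular} iff there is a sequence $\langle X_\zeta\mid\zeta<\mu\rangle$ of members of $U$ such that $\{\zeta<\mu\mid x\in X_\zeta\}$ is finite for every $x\in I$.
\end{itemize}
\end{defn}

Suppose that $U$ is $\omega_1$-indecomposable.
Then $j[\delta]$ is cofinal in $j(\delta)$ for every ordinal $\delta$ of cofinality $\omega_1$.
Also, $U$ is not $(\omega,\omega_1)$-regular, as can be seen by considering $x\mapsto\sup\{\zeta\mid x\in X_\zeta\}$.

A poset is \emph{$\mu$-closed} iff every decreasing sequence of length at most $\mu$ has a lower bound.
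Standard facts on extenders and Easton products may be found in \cite{Cum10,Jech}.
We shall also use the following three results.

\begin{fact}[Silver, see \cite{Jech}]\label{silver}
If $\mu$ is a singular strong limit cardinal of uncountable cofinality and $2^\mu>\mu^+$, then $2^\nu>\nu^+$ for club many cardinals $\nu<\mu$.
\end{fact}

\begin{fact}[Rubin, see {\cite[Theorem~9.1]{JechAC}}]\label{rubin}
In $\zf$, if the power set of every ordinal can be well-ordered, then the Axiom of Choice holds.
\end{fact}

\begin{fact}[Hamkins, \cite{Ham98}]\label{hamkins}
Assume $\gch$ and let $\kappa$ be supercompact.
There is a $\gch$-preserving forcing of size $\kappa$ after which the supercompactness of $\kappa$ is indestructible by ${<}\kappa$-directed closed forcing that preserves $\gch$.
\end{fact}

\section{Interlude on least functions}\label{sec3}
We need the next lemma for ultrafilters over arbitrary sets, so we include a proof.

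\begin{lemma}[Kanamori, \cite{Kan76}]\label{least}
Suppose that $\mu<\lambda$ are infinite cardinals with $\lambda$ regular, and that $U$ is an ultrafilter over $I$ which is not $(\omega,\mu)$-regular.
Let $j:V\rightarrow M$ be its ultrapower map.
If $j[\lambda]$ is bounded in $j(\lambda)$, then it has a least upper bound in $M$.
\end{lemma}
\begin{proof}
Call $g:I\rightarrow\lambda$ \emph{unbounded} iff $[g]_U$ is an upper bound of $j[\lambda]$.
Towards a contradiction, suppose that no unbounded function is least modulo $U$.

\begin{claim}\label{finite}
For every $F:I\rightarrow[\lambda]^{<\omega}$ and all sufficiently large $c<\lambda$, the following holds: for every $c'<\lambda$, the set $\{x\mid F(x)\cap(c,c']=\emptyset\}$ is in $U$.
\end{claim}
\begin{proof}
Otherwise, there are $\mu$ many pairwise disjoint intervals, each of which meets $F(x)$ for $U$-almost all $x$.
Then $U$ is $(\omega,\mu)$-regular.
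\end{proof}

We construct unbounded functions $\langle g_\zeta\mid\zeta<\mu\rangle$ and a non-decreasing sequence $\langle c_\zeta\mid\zeta<\mu\rangle$ in $\lambda$ such that $[g_{\zeta+1}]_U<[g_\zeta]_U$, and such that for all $\eta<\zeta$ and all $x\in I$,
\begin{equation}\label{mono}
g_\eta(x)>c_\zeta\implies g_\zeta(x)\le g_\eta(x).
\end{equation}
Let $g_0$ be any unbounded function, and let $c_0:=0$.
Given $g_\zeta$, pick an unbounded $h$ with $[h]_U<[g_\zeta]_U$.
Let $g_{\zeta+1}$ be the pointwise minimum of $g_\zeta$ and $h$, and let $c_{\zeta+1}:=c_\zeta$.

At a limit $\zeta$, put $c:=\sup_{\eta<\zeta}c_\eta$ and $F(x):=\{g_\eta(x)\mid\eta<\zeta\}\setminus(c+1)$.
By \eqref{mono}, the terms of $\langle g_\eta(x)\mid\eta<\zeta\rangle$ that exceed $c$ form a non-increasing sequence, so $F(x)$ is finite.
Take $c_\zeta\ge c$ as in Claim~\ref{finite}.
Let $g_\zeta(x)$ be the least element of $F(x)$ above $c_\zeta$, or $0$ if there is none.
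The first case occurs $U$-almost everywhere, since $g_0$ is unbounded.
Thus $g_\zeta$ is unbounded by the choice of $c_\zeta$, and \eqref{mono} holds.

Finally, let $c^*:=\sup_{\zeta<\mu}c_\zeta$, so that $c^*<\lambda$.
Each of the sets $X_\zeta:=\{x\mid c^*<g_{\zeta+1}(x)<g_\zeta(x)\}$ is in $U$.
If $\eta<\zeta$ and $x\in X_\eta$, then $g_\zeta(x)\le g_{\eta+1}(x)<g_\eta(x)$.
So no $x$ lies in infinitely many of these sets, and $U$ is $(\omega,\mu)$-regular. This is a contradiction.
\end{proof}

\section{Regular cardinals}\label{sec4}
The main result of this section adapts the argument of \cite{You26} to ill-founded ultrapowers.

\begin{thm}\label{count}
Let $j:V\rightarrow M$ be an ultrapower map, and let $\lambda$ be an infinite regular cardinal.
Suppose that $j[\lambda]$ has a least upper bound $\rho<j(\lambda)$, and put $d:=\cf^M(\rho)$.
If $M\models 2^d=d^+$, then $2^\lambda\le(2^{<\lambda})^+$.
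\end{thm}
\begin{proof}
As $j[\lambda]$ is cofinal in $\rho$, the latter is a limit ordinal of $M$, and $d$ is infinite in $M$.
In $M$, fix a cofinal $C\s\rho$ of order type $d$.
For $\alpha<\lambda$, let $d_\alpha:=\otp^M(C\cap j(\alpha))$.
These $M$-ordinals are below $d$ and cofinal in it.

Choose an increasing sequence $\langle\gamma_\alpha\mid\alpha<\lambda\rangle$ in $\lambda$ such that $C$ meets each interval $[j(\gamma_\alpha),j(\gamma_{\alpha+1}))$.
Let $h:\lambda\rightarrow\lambda$ take the value $\alpha$ on $[\gamma_\alpha,\gamma_{\alpha+1})$, and let $X\in M$ be the image of $C$ under $j(h)$.
Then $j[\lambda]\s X\s j(\lambda)$ and $M\models|X|\le d$.
So we may fix in $M$ an injection $\pi:\mathcal P(X)\rightarrow d^+$.
For $A\s\lambda$, let
$$r(A):=\pi(j(A)\cap X).$$
Since $j[\lambda]\s X$, the map $r$ is injective.

\begin{claim}
For every $M$-ordinal $\beta<(d^+)^M$, at most $2^{<\lambda}$ many sets $A\s\lambda$ satisfy $r(A)<\beta$.
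\end{claim}
\begin{proof}
In $M$, fix an injection $e:\beta\rightarrow d$.
Given $\alpha<\lambda$, define in $M$
\begin{align*}
T_\alpha&:=\{t\s X\mid \pi(t)<\beta\text{ and }e(\pi(t))<d_\alpha\},\\
S_\alpha&:=\rho\cap\{\min(t\mathbin\triangle t')\mid t,t'\in T_\alpha,\ t\neq t'\}.
\end{align*}
In $M$, both sets have size less than $d$.
Hence $S_\alpha$ is bounded in $\rho$, and there is an $\alpha'<\lambda$ with $S_\alpha\s j(\alpha')$.

Suppose that $A\neq B$, and that $j(A)\cap X$ and $j(B)\cap X$ both belong to $T_\alpha$.
The least element of $j(A)\mathbin\triangle j(B)$ is $j(\min(A\mathbin\triangle B))$, which lies in $X\cap\rho$.
So it lies in $S_\alpha$, and therefore $A\cap\alpha'\neq B\cap\alpha'$.
Thus at most $2^{<\lambda}$ many sets $A$ have $j(A)\cap X\in T_\alpha$.

Every $A$ with $r(A)<\beta$ is counted in this way for some $\alpha<\lambda$, and $\lambda\cdot2^{<\lambda}=2^{<\lambda}$.
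\end{proof}

Consequently, $r$ induces a linear ordering of $\mathcal P(\lambda)$ in which each element has at most $2^{<\lambda}$ predecessors.
Such an ordering has size at most $(2^{<\lambda})^+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thma}]
(1) Suppose that $\gch$ holds below $\lambda$, and let $j:V\rightarrow M$ be the ultrapower by the given ultrafilter.
By uniformity, $j[\lambda]$ is bounded in $j(\lambda)$.
By Lemma~\ref{least}, it has a least upper bound $\rho$.
Since $M$ satisfies $\gch$ below $j(\lambda)$, Theorem~\ref{count} gives $2^\lambda\le(2^{<\lambda})^+=\lambda^+$.

(2) Let $\kappa$ be the indecomposably compact cardinal. We may assume that $\lambda\ge\kappa$.
Extend the fine filter over $\mathcal P_\kappa(\lambda)$ to an $\omega_1$-indecomposable ultrafilter, with ultrapower map $j:V\rightarrow M$.
The identity function represents a set $Y$ with $j[\lambda]\s Y\s j(\lambda)$ and $M\models|Y|<j(\kappa)$.
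In particular, $j[\lambda]$ is bounded in $j(\lambda)$.
By Lemma~\ref{least} with $\mu:=\omega_1$, it has a least upper bound $\rho$.
As $Y\cap\rho$ is cofinal in $\rho$, we have $\cf^M(\rho)<j(\kappa)$, so Theorem~\ref{count} applies.

It follows that the least cardinal at which $\gch$ fails, if there is one, is singular.
By Fact~\ref{silver}, its cofinality is countable.
\end{proof}

\section{Singular cardinals}\label{sec5}
Theorem~\ref{thmb} is a consequence of the following covering theorem, which assumes nothing about the cardinal arithmetic of the inner model.

\begin{thm}\label{cover}
Suppose:
\begin{itemize}
\item $\lambda>2^{\aleph_1}$ is a cardinal of cofinality $\omega_1$;
\item $\lambda^+$ carries a uniform $\omega_1$-indecomposable ultrafilter $U$;
\item $W$ is an inner model of $\zfc$ that is close to $V$ at $\lambda$.
\end{itemize}
Then there is a cardinal $\nu<\lambda$ such that every countable subset of $\lambda$ is included in a member of $W$ of size at most $\nu$.
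\end{thm}
\begin{proof}
Let $\langle\lambda_i\mid i<\omega_1\rangle$ be an increasing sequence of infinite cardinals converging to $\lambda$.
This sequence need not be in $W$.
In $W$, fix injections $e_\beta:\beta\rightarrow\lambda$ for $\beta<\lambda^+$.
Fix also in $W$ a map $f:\lambda^+\rightarrow\lambda$ such that $f^{-1}\{\xi\}\cap(E^{\lambda^+}_{\omega_1})^W$ is stationary for every $\xi<\lambda$.

Since $U$ is uniform and $\omega_1$-indecomposable, for every $\alpha<\lambda^+$ there is an $i<\omega_1$ such that $e_\beta(\alpha)<\lambda_i$ for $U$-almost all $\beta$.
Fix one $i^*$ that works for all $\alpha$ in some unbounded set $Z\s\lambda^+$.
Let $Y_\beta$ be the closure of $e_\beta^{-1}[\lambda_{i^*}]$ in the order topology, and let $x_\beta:=f[Y_\beta]$.
Then $\langle x_\beta\mid\beta<\lambda^+\rangle$ is in $W$, and each $x_\beta$ has size at most $\lambda_{i^*}$.

\begin{claim}\label{fine}
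For every $\xi<\lambda$, the set $\{\beta<\lambda^+\mid\xi\in x_\beta\}$ is in $U$.
\end{claim}
\begin{proof}
As $W$ is close to $V$ at $\lambda$, there is a limit point $\delta$ of $Z$ with $\cf(\delta)=\omega_1$ and $f(\delta)=\xi$.
Let $j:V\rightarrow M$ be the ultrapower by $U$, and let $Y$ be represented by $\beta\mapsto Y_\beta$.
Then $Y$ is closed in $M$, and it includes $j[Z\cap\delta]$, which is cofinal in $j(\delta)$.
So $j(\delta)\in Y$. That is, $\delta\in Y_\beta$ for $U$-almost all $\beta$.
\end{proof}

\begin{claim}
Every $s\s\lambda$ of size at most $\aleph_1$ is included in a member of $W$ of size less than $\lambda$.
\end{claim}
\begin{proof}
As $2^{\aleph_1}<\lambda$, there is a $\gamma<\lambda^+$ such that
$$\{x_\beta\cap s\mid\beta<\lambda^+\}=\{x_\beta\cap s\mid\beta<\gamma\}.$$
For $i<\omega_1$, put
$$y_i:=\bigcup\{x_\beta\mid\beta<\gamma,\ e_\gamma(\beta)<\lambda_i\}.$$
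Each $y_i$ is in $W$ and has size less than $\lambda$.
By the choice of $\gamma$, for every $\beta<\lambda^+$ we have $x_\beta\cap s\s y_i$ for all sufficiently large $i$.

Suppose that no $y_i$ includes $s$, and pick $\xi_i\in s\setminus y_i$ for each $i<\omega_1$.
Then $\varphi(\beta):=\sup\{i\mid\xi_i\in x_\beta\}$ defines a map $\varphi:\lambda^+\rightarrow\omega_1$.
By Claim~\ref{fine}, for every $i<\omega_1$ we have $\varphi(\beta)\ge i$ for $U$-almost all $\beta$.
This contradicts the $\omega_1$-indecomposability of $U$.
\end{proof}

If the theorem fails, then for each $i<\omega_1$ there is a countable $s_i\s\lambda$ that is included in no member of $W$ of size at most $\lambda_i$.
The set $\bigcup_{i<\omega_1}s_i$ then contradicts the last claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmb}]
Let $W$ be the given inner model, and let $\Sigma$ be the class of singular strong limit cardinals $\mu>\kappa$ with $2^\mu>\mu^+$.
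Suppose that $\Sigma$ is uncountable.
Then uncountably many of its members have countable cofinality: if some member has uncountable cofinality, apply Fact~\ref{silver} to the least such.

Let $\lambda$ be the supremum of the first $\omega_1$ members of $\Sigma$ of countable cofinality.
It is a strong limit cardinal of cofinality $\omega_1$.
The co-bounded filter over $\lambda^+$ extends to an $\omega_1$-indecomposable ultrafilter, so we may take $\nu<\lambda$ as in Theorem~\ref{cover}.
Pick $\mu\in\Sigma\cap(\nu,\lambda)$ of countable cofinality.
Every countable subset of $\mu$ is included in a member of $\mathcal P(\mu)^W$ of size at most $\nu$. Therefore
$$2^\mu=\mu^{\aleph_0}\le|\mathcal P(\mu)^W|\cdot\nu^{\aleph_0}\le\mu^+.$$
This is a contradiction.

Now assume also that $\gch$ holds below $\kappa$.
Let $\mu$ be a singular strong limit cardinal above $\kappa$ and $\sup(\Sigma)$.
Suppose that $\chi$ is the least cardinal above $\mu$ with $2^\chi>\chi^+$.
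Then $2^{<\chi}=\chi$, so $\chi$ is singular by Theorem~\ref{thma}.
But then $\chi$ is a strong limit, and so it belongs to $\Sigma$. This is impossible.
\end{proof}

\section{The intersection model}\label{sec6}
This section is devoted to the proof of Theorem~\ref{thmc}.
Let $\langle\mu_i\mid i<\alpha\rangle$ be the given sequence, and put $\theta_i:=\mu_i^{++}$.
The forcing of Fact~\ref{hamkins} is small relative to $\mu_0$, so we may assume that it has already been performed.

For each $i<\alpha$, derive a $(\mu_i,\theta_i)$-extender $E_i$ from a $(\mu_i+2)$-strong embedding.
Under $\gch$, it has the following properties:
\begin{itemize}
\item $\crit(j_{E_i})=\mu_i$ and $j_{E_i}(\mu_i)>\theta_i$;
\item $\ult(V,E_i)$ is closed under $\mu_i$-sequences;
\item every element of $\ult(V,E_i)$ has the form $j_{E_i}(f)(\gamma)$, where $f:\mu_i\rightarrow V$ and $\gamma<\theta_i$.
\end{itemize}

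\subsection{The decreasing sequence}
Let $\langle i_n\mid n<\omega\rangle$ list the elements of $\alpha$, each infinitely often.
Form the iterated ultrapower $\langle M_n,j_{n,m}\mid n\le m\le\omega\rangle$ in which $M_0:=V$ and
$$M_{n+1}:=\ult(M_n,j_{0,n}(E_{i_n})),$$
with $M_\omega$ the direct limit, which is well-founded.
Write $j_n:=j_{0,n}$.
For $n<\omega$, the model $M_n$ is closed under $\kappa$-sequences, and the iteration from $n$ on is definable in $M_n$.

Let $\mathbb H$ consist of all functions $q$ whose domain is a subset of $\bigcup_{i<\alpha}\{i\}\times\theta_i$, such that for each $i<\alpha$:
\begin{itemize}
\item $\{\gamma\mid(i,\gamma)\in\dom(q)\}$ has size at most $\mu_i$;
\item $q(i,\gamma)\in{}^{<\omega}\mu_i$ whenever it is defined.
\end{itemize}
The ordering is reverse inclusion.
Thus $\mathbb H$ is a presentation of the Easton product $\prod_{i<\alpha}\mathrm{Add}(\mu_i^+,\mu_i^{++})$.
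It is $\kappa$-closed and ${<}\kappa$-directed closed, and it preserves cofinalities and $\gch$.
In particular, it forces that $\kappa$ is supercompact.
Put $\mathbb H_n:=j_n(\mathbb H)$ for $n\le\omega$.

\begin{defn}
For $n<\omega$ and $q\in\mathbb H_n$, let $q^+$ be obtained from $j_{n,n+1}(q)$ by setting
$$q^+(i_n,j_{n,n+1}(\gamma)):=q(i_n,\gamma)^\frown\langle\gamma\rangle$$
for each $\gamma$ with $(i_n,\gamma)\in\dom(q)$, and leaving all other values unchanged.
\end{defn}

At most $\crit(j_{n,n+1})$ many values are changed, so $q^+\in M_{n+1}$.
Also, each such $\gamma$ is below $j_{n+1}(\mu_{i_n})$.
Hence $q\mapsto q^+$ is an order-preserving map from $\mathbb H_n$ to $\mathbb H_{n+1}$, and this map belongs to $M_n$.
The next lemma is a form of Woodin's surgery argument (see \cite{Cum10}).

\begin{lemma}\label{shift}
If $D\in M_{n+1}$ is dense open in $\mathbb H_{n+1}$, then $\{q\mid q^+\in D\}$ is a dense open subset of $\mathbb H_n$ lying in $M_n$.
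\end{lemma}
\begin{proof}
Only density needs an argument.
Work in $M_n$, and write $k:=j_{n,n+1}$ and $\mu:=\crit(k)$.
Factor $\mathbb H_n$ as $\mathbb L\times\mathbb U$, where $\mathbb L$ consists of the coordinates below $i_n$.
Then $\mathbb L\in V_\mu$, the poset $\mathbb U$ is $\mu$-closed, and $(\ell,u)^+=(\ell,u^+)$.

Write $D=k(\langle D_\xi\mid\xi<\mu\rangle)(\gamma)$, with each $D_\xi$ dense open in $\mathbb H_n$.
By the closure of $\mathbb U$, the set
$$D^*:=\{u\in\mathbb U\mid\text{for all }\xi<\mu,\ \{\ell\mid(\ell,u)\in D_\xi\}\text{ is dense in }\mathbb L\}$$
is dense open in $\mathbb U$.
An \emph{alteration} of $u\in\mathbb U$ is a condition obtained from $u$ by changing fewer than $\mu$ many values at coordinate $i_n$.

\begin{claim}
Every $u\in\mathbb U$ has an extension $u^*$ all of whose alterations lie in $D^*$.
\end{claim}
\begin{proof}
Given a condition $v$ and one way of altering it, extend the altered condition into $D^*$ and add the new entries to $v$.
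A condition can be altered in only $\mu^{<\mu}=\mu$ many ways.
So, by closure, every $v$ has an extension $v'$ such that each alteration of $v'$ within $\dom(v)$ lies in $D^*$.
Starting from $u$, repeat the step $v\mapsto v'$ for $\mu$ many stages, taking unions at limits, and let $u^*$ be the final union.
As $\mu$ is regular, each alteration of $u^*$ takes place within the domain of an earlier stage.
\end{proof}

Given $(\ell,u)\in\mathbb H_n$, take $u^*$ as in the claim.
In $M_{n+1}$, the condition $(u^*)^+$ differs from $k(u^*)$ in at most $\mu<k(\mu)$ many places, so it lies in $k(D^*)$.
Hence there is an $\ell'\le\ell$ in $k(\mathbb L)=\mathbb L$ with $(\ell',u^*)^+\in D$.
\end{proof}

Let $G_0$ be $\mathbb H$-generic over $V$, and let $G_{n+1}$ be the filter generated by $\{q^+\mid q\in G_n\}$.
By Lemma~\ref{shift}, each $G_n$ is $\mathbb H_n$-generic over $M_n$.
Put
$$N_n:=M_n[G_n]\qquad\text{and}\qquad N:=\bigcap_{n<\omega}N_n.$$
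By elementarity, $N_n$ has the same cofinalities as $M_n$, satisfies $\gch$, and sees that $\kappa$ is supercompact.
From now on, we work in $N_0$.

\begin{lemma}\label{basic}
$N$ is an inner model of $\zf$ that includes $M_\omega$, is closed under $\kappa$-sequences, and has the same $V_{\mu_0}$ as $V$.
\end{lemma}
\begin{proof}
The sequence $\langle G_m\mid n\le m<\omega\rangle$ belongs to $N_n$.
So the models $N_n$ decrease, and each rank initial segment of $N$ belongs to all of them.
As $N$ is transitive and closed under the G\"odel operations, it is an inner model of $\zf$.

The forcing $\mathbb H$ adds no $\kappa$-sequences.
So every $\kappa$-sequence of elements of $M_n$ is in $M_n$, and therefore each $N_n$ is closed under $\kappa$-sequences. The same then holds for $N$.
The other two assertions are true of every $N_n$, and hence of $N$.
\end{proof}

\subsection{The Axiom of Choice}
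Write $H_n:=\bigcup G_n$.
For $i<\alpha$ and $\gamma<j_\omega(\theta_i)$, let
$$H(i,\gamma):=\bigcup\{j_{n,\omega}(H_n(i,\bar\gamma))\mid n<\omega,\ j_{n,\omega}(\bar\gamma)=\gamma\}.$$
This is the union of an increasing chain of finite sequences, and any tail of the chain has the same union.
So $H\in N$.

\begin{lemma}\label{omega}
For every $B\in M_\omega$, the set ${}^\omega B$ can be well-ordered in $N$.
\end{lemma}
\begin{proof}
For $\delta,\gamma<\theta_i$, write $\delta\preceq_i\gamma$ iff $\delta=j_{E_i}(h)(\gamma)$ for some $h:\mu_i\rightarrow\mu_i$ in $V$.
Every $d\in[\theta_i]^{\le\mu_i}\cap V$ has a $\preceq_i$-upper bound.
Indeed, an enumeration of $d$ in length $\mu_i$ has the form $j_{E_i}(g)(\gamma)$, and this $\gamma$ is such a bound.

\begin{claim}\label{small}
For all $i<\alpha$ and $n<\omega$, every subset of $j_n(\theta_i)$ that lies in $M_n$ and has size at most $j_n(\mu_i)$ there is included in $j_n(d)$ for some $d\in[\theta_i]^{\le\mu_i}\cap V$.
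\end{claim}
\begin{proof}
We argue by induction on $n$. Let $a$ be such a set in $M_{n+1}$.
If $i_n>i$, then $a$ is such a set in $M_n$, and $j_{n,n+1}$ fixes it.
If $i_n\le i$, write $a=j_{n,n+1}(f)(\gamma)$, where $f$ has domain $j_n(\mu_{i_n})$ and its values are such sets in $M_n$.
Then $a\s j_{n,n+1}(\bigcup\ran(f))$, and the induction hypothesis applies to $\bigcup\ran(f)$.
\end{proof}

For $\vec\gamma\in\prod_{i<\alpha}\theta_i$, let $\xi^{\vec\gamma}_n:=j_{n+1,\omega}(j_n(\gamma_{i_n}))$, and let
$$X_{\vec\gamma}:=\{j_\omega(f)(\xi^{\vec\gamma}_0,\ldots,\xi^{\vec\gamma}_{n-1})\mid f\in V,\ n<\omega\}.$$
Suppose that $\delta_i=j_{E_i}(h_i)(\gamma_i)$ for all $i<\alpha$.
By elementarity, $\xi^{\vec\delta}_n=j_\omega(h_{i_n})(\xi^{\vec\gamma}_n)$ for every $n$, so $X_{\vec\delta}\s X_{\vec\gamma}$.
Thus any countably many of the classes $X_{\vec\gamma}$ are included in a single one.

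\begin{claim}
$M_\omega$ is the union of the classes $X_{\vec\gamma}$.
\end{claim}
\begin{proof}
We show by induction that the range of each $j_{n,\omega}$ is covered. The case $n=0$ is clear.
Let $x=j_{n,n+1}(f)(\delta)$, where $f\in M_n$ and $\delta<j_n(\theta_{i_n})$.
By Claim~\ref{small}, $\delta\in j_n(d)$ for some $d$ of size at most $\mu_{i_n}$.
Let $\gamma$ be a $\preceq_{i_n}$-upper bound of $d$.
By elementarity, $\delta=j_{n,n+1}(h)(j_n(\gamma))$ for some $h\in M_n$.
So, for any $\vec\gamma$ with $\gamma_{i_n}=\gamma$,
$$j_{n+1,\omega}(x)=j_{n,\omega}(f\circ h)(\xi^{\vec\gamma}_n).$$
By the induction hypothesis and directedness, one of our classes contains both $j_{n,\omega}(f\circ h)$ and $\xi^{\vec\gamma}_n$.
That class contains $j_{n+1,\omega}(x)$.
\end{proof}

Let $s\in{}^\omega B$.
We may now find $\vec\gamma$ and $\langle(f_m,n_m)\mid m<\omega\rangle$, both in $V$, such that
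$$s(m)=j_\omega(f_m)(\xi^{\vec\gamma}_0,\ldots,\xi^{\vec\gamma}_{n_m-1})\quad\text{for all }m<\omega.$$
By the definition of $q\mapsto q^+$, for every $i<\alpha$,
$$H(i,j_\omega(\gamma_i))=j_\omega(H_0(i,\gamma_i))^\frown\langle\xi^{\vec\gamma}_n\mid i_n=i\rangle.$$
Let $l_i$ be the length of $H_0(i,\gamma_i)$.
The sequences $\langle l_i\mid i<\alpha\rangle$, $\langle j_\omega(\gamma_i)\mid i<\alpha\rangle$ and $\langle(j_\omega(f_m),n_m)\mid m<\omega\rangle$ all lie in the range of $j_\omega$.
The last two displayed formulas compute $s$ from these three sequences and $H$.
So $N$ contains a surjection onto ${}^\omega B$ whose domain is included in a member of $M_\omega$.
Since that member is well-orderable in $M_\omega$, we are done.
\end{proof}

\begin{lemma}\label{choice}
$N$ is a model of $\zfc$.
\end{lemma}
\begin{proof}
For $m\le n<\omega$ and $q\in\mathbb H_m$, let $q^{(n)}\in\mathbb H_n$ be the result of applying the operation $p\mapsto p^+$ to $q$ exactly $n-m$ times.
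Let $\mathcal T$ be the set of all $\vec r\in{}^\omega\mathbb H_\omega$ for which there are $m<\omega$ and $q\in G_m$ such that $r_n=j_{n,\omega}(q^{(n)})$ for all $n\ge m$.
The witness $m$ may be taken to be arbitrarily large, so $\mathcal T\in N$.

Fix an ordinal $\eta$.
Let $B\in M_\omega$ be the set of nice $\mathbb H_\omega$-names for subsets of $j_\omega(\eta)$.
For $\vec\sigma\in{}^\omega B$, put
$$\Phi(\vec\sigma):=\{\beta<j_\omega(\eta)\mid\exists\vec r\in\mathcal T\ (r_n\Vdash\check\beta\in\sigma_n\text{ for all but finitely many }n)\},$$
where the forcing relation is that of $M_\omega$.
The map $\Phi$ is in $N$.
By Lemma~\ref{omega} and Fact~\ref{rubin}, it suffices to show that every $A\s j_\omega(\eta)$ in $N$ is in its range.

For each $n$, the set $A_n:=j_{n,\omega}^{-1}[A]$ is in $N_n$.
Pick a nice name $\tau_n\in M_n$ for it, and let $\sigma_n:=j_{n,\omega}(\tau_n)$.
We verify that $A=\Phi(\vec\sigma)$.
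Let $\beta<j_\omega(\eta)$, and fix $m$ such that $\beta=j_{n,\omega}(\beta_n)$ for all $n\ge m$.

Suppose that $\beta\in\Phi(\vec\sigma)$.
For large $n$, the witness $r_n$ is $j_{n,\omega}(p)$ for some $p\in G_n$.
By elementarity, $p$ forces $\check\beta_n\in\tau_n$.
So $\beta_n\in A_n$, and hence $\beta\in A$.

Conversely, suppose that $\beta\in A$.
By Lemma~\ref{shift}, for each $n\ge m$, the set
$$\{q\in\mathbb H_m\mid q^{(n)}\text{ decides }\check\beta_n\in\tau_n\}$$
is dense open and lies in $M_m$.
The sequence of these sets is also in $M_m$, and $\mathbb H_m$ is $\omega$-closed.
So some $q\in G_m$ lies in all of them.
As $q^{(n)}\in G_n$ and $\beta_n\in A_n$, each $q^{(n)}$ forces $\check\beta_n\in\tau_n$.
Therefore any $\vec r$ with $r_n=j_{n,\omega}(q^{(n)})$ for $n\ge m$ witnesses that $\beta\in\Phi(\vec\sigma)$.
\end{proof}

\subsection{Cardinal arithmetic}
Write $\hat\mu_i:=j_\omega(\mu_i)$.

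\begin{lemma}\label{cardinals}
Every regular cardinal of $M_\omega$ other than the cardinals $\hat\mu_i$ is regular in $N$.
In particular, $M_\omega$ and $N$ have the same cardinals.
\end{lemma}
\begin{proof}
Let $\gamma$ be such a cardinal. We may assume that it is uncountable.
Let $f:\delta\rightarrow\gamma$ be in $N$, with $\delta<\gamma$.
For all large $n$, write $\gamma=j_{n,\omega}(\gamma_n)$ and $\delta=j_{n,\omega}(\delta_n)$.
Each $\gamma_n$ is regular in $M_n$ and differs from $\crit(j_{n,n+1})$, so $j_{n,n+1}$ is continuous at it.
Hence $j_{n,\omega}[\gamma_n]$ is cofinal in $\gamma$, and $\gamma$ has uncountable cofinality in $N_0$.

The partial function
$$\{(a,b)\in\delta_n\times\gamma_n\mid f(j_{n,\omega}(a))=j_{n,\omega}(b)\}$$
is in $N_n$, where $\gamma_n$ is regular.
So its range is bounded by some $\beta_n<\gamma_n$.
Every pair in $f$ is in the range of $j_{n,\omega}$ for all large $n$.
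Thus $f$ is bounded by $\sup_n j_{n,\omega}(\beta_n)$, which is less than $\gamma$.
\end{proof}

\begin{lemma}\label{failure}
In $N$, each $\hat\mu_i$ is a strong limit cardinal of countable cofinality, and $2^{\hat\mu_i}\ge\hat\mu_i^{++}$.
\end{lemma}
\begin{proof}
Fix $n<\omega$ and put $\mu:=j_n(\mu_i)$.
We check by induction on $m\ge n$ that $j_{n,m}[\mu]\s\mu$.
If $i_m\ge i$, then $\crit(j_{m,m+1})\ge\mu$.
If $i_m<i$, then the extender used at stage $m$ has length $j_{n,m}(j_n(\theta_{i_m}))<\mu$.
As $\mu$ is inaccessible in $M_m$, it follows again that $j_{m,m+1}[\mu]\s\mu$.

For $\delta<\mu$, the ordinal $j_{n,\omega}(\delta)$ is the direct limit, formed in $M_n$, of countably many ordinals below $\mu$.
So it is below $\mu$ as well.
Consequently,
$$\hat\mu_i=\sup_{n<\omega}j_n(\mu_i),$$
and this sequence increases infinitely often.
Each $j_n(\mu_i)$ is inaccessible in $N_n$, and hence in $N$.
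This proves the first assertion.

Let $I:=\{n<\omega\mid i_n=i\}$, and let $\gamma<j_\omega(\theta_i)$.
For all large $n\in I$, we have $j_{n,\omega}^{-1}(\gamma)<j_n(\theta_i)<\hat\mu_i$.
Let $b_\gamma$ be the set of all functions from $I$ to $\hat\mu_i$ that eventually agree with $n\mapsto j_{n,\omega}^{-1}(\gamma)$.
These sets are nonempty and pairwise disjoint, and the map $\gamma\mapsto b_\gamma$ is in every $N_n$.
By Lemma~\ref{choice}, $N\models2^{\hat\mu_i}\ge|j_\omega(\theta_i)|$.
By Lemma~\ref{cardinals}, $j_\omega(\theta_i)=(\hat\mu_i^{++})^N$.
\end{proof}

\begin{lemma}\label{close}
$M_\omega$ is close to $N$.
\end{lemma}
\begin{proof}
Let $\lambda$ be singular of cofinality $\omega_1$ in $N$.
By the last two lemmas, $M_\omega$ computes its cofinality and its successor correctly.
Let $S\s(E^{\lambda^+}_{\omega_1})^{M_\omega}$ be stationary in $M_\omega$, and let $C\in N$ be a club in $\lambda^+$.
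Fix $n$ such that $\lambda=j_{n,\omega}(\bar\lambda)$ and $S=j_{n,\omega}(\bar S)$.

In $M_n$, the cardinal $\bar\lambda$ is singular of cofinality $\omega_1$.
As $\alpha$ is countable, $\mathbb H_n$ is the product of a poset of size less than $\bar\lambda$ and a $\bar\lambda^+$-closed poset.
So $\bar S$ is stationary in $N_n$.
The map $j_{n,\omega}$ is continuous at $\bar\lambda^+$.
Hence, in $N_n$, for club many $\delta<\bar\lambda^+$, the set $C$ is unbounded in $\sup(j_{n,\omega}[\delta])$.
Pick such a $\delta$ in $\bar S$.
Since $j_{n,\omega}$ is also continuous at ordinals of cofinality $\omega_1$, we get $j_{n,\omega}(\delta)\in C\cap S$.
\end{proof}

\subsection{Compactness}
It remains to construct the ultrafilters. This is done as in \cite[\S3]{RYY}.

\begin{lemma}\label{compact}
$\kappa$ is indecomposably compact in $N$.
\end{lemma}
\begin{proof}
In $N$, let $F$ be a $\kappa$-complete filter over a set $I$.
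Since $N$ is closed under $\kappa$-sequences, $F$ generates a $\kappa$-complete filter in each $N_n$.
As $\kappa$ is supercompact in $N_n$, this filter extends there to a $\kappa$-complete ultrafilter $U_n$.
Fix a nonprincipal ultrafilter $D$ over $\omega$, and put
$$U:=\{X\in\mathcal P(I)^N\mid\{n<\omega\mid X\in U_n\}\in D\}.$$
For every $m$, the sequence $\langle U_n\mid n\ge m\rangle$ is in $N_m$, and it determines $U$.
So $U\in N$, where it is an ultrafilter extending $F$.

Let $f:I\rightarrow\nu$ be in $N$, with $\nu<\kappa$.
For each $n$, there is a $\xi_n<\nu$ with $f^{-1}\{\xi_n\}\in U_n$.
The set $\{\xi_n\mid n<\omega\}$ is in $N$ and is countable there, and its preimage under $f$ is in $U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmc}]
By Lemma~\ref{choice}, $N$ is a model of $\zfc$.
It has the same $V_{\mu_0}$ as $V$, so in $N$ the cardinal $\kappa$ is measurable and $\gch$ holds below it.
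Together with Lemma~\ref{compact}, this gives Clause~(1).
Clause~(2) is Lemma~\ref{failure}.
Clause~(3) follows from Lemma~\ref{close}, since $M_\omega$ satisfies $\gch$.
\end{proof}

\end{document}
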